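\documentclass{amsart}

\usepackage{amssymb,enumitem}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Sph{\mathbb{S}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Unbounded domains as escaping sets]{Unbounded domains as escaping sets of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short and Sixsmith proved that an open subset of $\R^d$ is the escaping set of a continuous function if it contains a curve tending to infinity. They left open whether every unbounded plane domain is such an escaping set. We show that every unbounded simply connected plane domain is one, as is every unbounded domain in $\R^d$ homeomorphic to $\R^d$. In general, however, the answer is negative: there are counterexamples in each dimension $d\geq 2$, and planar counterexamples of every infinitely connected topological type. We also prove a converse to the theorem of Short and Sixsmith.
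\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
The \emph{escaping set} of a function $f:\R^d\to\R^d$ is
\[
I(f)=\{x\in\R^d : f^n(x)\to\infty \text{ as } n\to\infty\},
\]
where $f^n$ is the $n$th iterate of $f$. For entire functions this set has been studied intensively since the work of Eremenko \cite{Er}; see the survey \cite{BR}. Short and Sixsmith \cite{SS} asked which sets occur when $f$ is merely continuous. We use their terminology.

\begin{definition}
A set $S\subset\R^d$ is an \emph{$I_d$-set} if $S=I(f)$ for some continuous $f:\R^d\to\R^d$. Infinity is \emph{accessible} from an open set $S$ if there is a continuous injection $\gamma:[0,+\infty)\to S$ with $\gamma(t)\to\infty$ as $t\to+\infty$.
\end{definition}

Their principal existence result \cite[Theorem 1.2]{SS} is that an open set is an $I_d$-set whenever infinity is accessible from it. They also examined two planar sets from which infinity is not accessible. The first is a particular snake-like domain, which is an $I_2$-set \cite[Example 4.6]{SS}. The second is the disjoint union of that domain and a half-disc, which is not \cite[Example 4.7]{SS}. This left the question: \emph{is every unbounded domain in $\R^2$ an $I_2$-set?} We know of no later progress on it.

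In this paper we remove the accessibility hypothesis for simply connected plane domains, show that it cannot be removed for general domains, and identify the dynamical property to which it is equivalent.

We shall often use the fact that if $f$ is continuous and $S=I(f)$ is open, then $f(S)\subset S$ and $f(\partial S)\subset\partial S$.

\subsection{Simply connected sets}
Our first theorem places no restriction on the shape of the boundary, or on the way in which the set approaches infinity.

\begin{theorem}\label{theo:cells}
Suppose that $d\geq2$, and that $S$ is an open subset of $\R^d$ each of whose components is unbounded and homeomorphic to $\R^d$. Then there is a continuous function $f:\R^d\to\R^d$ such that $I(f)=S$ and $f(x)=x$, for $x\notin S$.
\end{theorem}

If the complement of an open planar set has no bounded components, then all components of the set are simply connected. So we have the following consequence.

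\begin{corollary}\label{cor:plane}
If neither an open set $S\subset\R^2$ nor its complement has a bounded component, then $S$ is an $I_2$-set. In particular, every unbounded simply connected plane domain is an $I_2$-set.
\end{corollary}

The function in \cite[Example 4.6]{SS} carries each bend of the snake to the next, and relies on consecutive bends being almost the same. A general domain has no such regularity. We use the width of the domain instead, however small it is, to store a clock, and the clock tells each orbit when to jump.

\subsection{Accessibility}
The functions constructed in the proof of \cite[Theorem 1.2]{SS} are constant outside $S$. The next result shows that no construction of that kind can go beyond the accessible case.

\begin{theorem}\label{theo:access}
Let $S$ be a non-empty open subset of $\R^d$. Then infinity is accessible from $S$ if and only if $S=I(f)$ for a continuous function $f:\R^d\to\R^d$ that is bounded on $\partial S$.
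\end{theorem}

This conflicts with the construction in \cite[Example 4.4]{SS}. We explain in Remark~\ref{rem:fan} why the function given there is not continuous.

\subsection{Multiply connected domains}
The condition on the components of $S$ in Corollary~\ref{cor:plane} cannot be omitted, by \cite[Theorem 1.3]{SS}. Nor can the condition on the complement, because the question of Short and Sixsmith has a negative answer.

\begin{theorem}\label{theo:counter}
For each $d\geq 2$ there is an unbounded domain in $\R^d$ that is not an $I_d$-set.
\end{theorem}

In the plane we can prescribe the topological type of the example.

\begin{theorem}\label{theo:types}
Every infinitely connected plane domain is homeomorphic to an unbounded plane domain that is not an $I_2$-set.
\end{theorem}

These results leave one class of topological types undecided. We do not know whether an unbounded plane domain must be an $I_2$-set if it is finitely connected but not simply connected.

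\subsection{Structure of the paper}
Section~\ref{sec:cells} contains the proof of Theorem~\ref{theo:cells}. Theorem~\ref{theo:access} is proved, in a slightly stronger form, in Section~\ref{sec:access}. That stronger form is needed in Section~\ref{sec:counter}, where we prove Theorems~\ref{theo:counter} and~\ref{theo:types}.

\section{Simply connected sets}\label{sec:cells}

To extend continuously by the identity, a function on a domain must move points near the boundary only slightly. Large moves are harmless, though, on a sequence of compact subsets that tends to infinity; we think of these as stations. We want orbits to jump from one station to the next. By continuity some jumps fall short and land between stations, possibly close to the origin. In the following model, an orbit that is running on time has this misfortune at most once. The coordinate $t$ is position and $s$ is the clock. Let
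\[
T=\{(t,s)\in\R^2 : 0\leq s\leq t\}.
\]

\begin{lemma}\label{lem:clock}
Suppose that $(n_k)_{k\in\N}$ is a sequence of integers with $n_1\geq5$ and $n_{k+1}\geq n_k+5$. Then there is a continuous function $h:T\to T$, of the form $h(t,s)=(t',s+1)$, such that
\begin{enumerate}[label=\emph{(\roman*)}]
\item $t\leq t'\leq t+1$, unless $|t-n_k|<3$ for some $k$;
\item for each $p\in T$, the first coordinate of $h^m(p)$ belongs to $\{n_1,n_2,\dots\}$ for all large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a continuous function $\phi:[0,+\infty)\to\R$ such that $\phi(t)\geq t+1$, with equality if $|t-n_k|\geq3$ for all $k$, and such that
\[
\phi(t)\geq n_{k+1},\quad\text{for } n_k-2\leq t\leq n_k .
\]
Let $J_k=(n_k-2^{-k},\,n_k-2^{-k-1})$. Let $\sigma:[0,+\infty)\to\R$ be the continuous non-decreasing function that equals $n_1$ to the left of $J_1$, equals $n_{k+1}$ between $J_k$ and $J_{k+1}$, and is affine on each $J_k$. Note that $\sigma(s)\geq s$. Define
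\[
t'=\max\bigl\{t,\ \min\{\phi(t),\sigma(s+1)\}\bigr\}.
\]
If $(t,s)\in T$, then $\phi(t)$ and $\sigma(s+1)$ are both at least $s+1$. So $h$ maps $T$ into $T$, and (i) is clear.

To prove (ii), write $h^m(p)=(t_m,s_m)$, so that $s_m=s_0+m$. If $t_m>\sigma(s_{m+1})$, then $t_{m+1}=t_m$. This cannot hold for all $m$, because $\sigma(s_m)\to+\infty$. If instead $t_m\leq\sigma(s_{m+1})$, then $t_{m+1}\leq\sigma(s_{m+1})\leq\sigma(s_{m+2})$, so this second alternative persists. Hence, for all large $m$,
\begin{equation}\label{eq:rule}
s_m\leq t_m\leq\sigma(s_m)\quad\text{and}\quad t_{m+1}=\min\{\phi(t_m),\sigma(s_{m+1})\}.
\end{equation}
The intervals $J_k$ have length less than $1$ and are pairwise disjoint modulo $1$, so at most one term $s_m$ lies in their union. From now on we consider only values of $m$ so large that \eqref{eq:rule} holds and $\sigma(s_m)\in\{n_1,n_2,\dots\}$.

Choose such an $m$ with $n_k-2<s_m\leq n_k-1$, for some $k$. Then $\sigma(s_m)=n_k$, so $t_m\in[n_k-2,n_k]$. Thus $\phi(t_m)\geq n_{k+1}\geq\sigma(s_{m+1})$, and so $t_{m+1}=\sigma(s_{m+1})$. Next, if $l>m$ and $t_l=\sigma(s_l)=n_j$, then $\phi(t_l)\geq n_{j+1}\geq\sigma(s_{l+1})$, and so $t_{l+1}=\sigma(s_{l+1})$. By induction $t_l=\sigma(s_l)$ for all $l>m$, which gives (ii).
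\end{proof}

Next we find coordinates in which the unit steps of this model are small. For $t\geq0$, let
\[
B_t=\{(u,y)\in\R\times\R^{d-1} : |u-t|\leq4,\ |y|\leq t+4\}.
\]

\begin{lemma}\label{lem:coords}
Suppose that $d\geq2$, and that $V\subsetneq\R^d$ is an unbounded domain homeomorphic to $\R^d$. Let $\delta(x)=\min\{1,\dist(x,\partial V)\}$. Then there is a homeomorphism $\Phi:\R\times\R^{d-1}\to V$ such that the sequence $(\Phi(n,0))_{n\in\N}$ is unbounded, and
\begin{equation}\label{eq:small}
|\Phi(q)-\Phi(p)|\leq\delta(\Phi(p))
\end{equation}
whenever $p,q\in B_t$ for some $t\geq0$.
\end{lemma}

\begin{proof}
Take a homeomorphism $\Phi_1:\R^d\to V$ and points $p_j\neq0$ with $\Phi_1(p_j)\to\infty$. We can assume that $|p_j|$ increases strictly to $+\infty$. The group $SO(d)$ is path connected and acts transitively on the unit sphere, so there is a continuous function $A:[0,+\infty)\to SO(d)$ such that $A(|p_j|)$ maps $(|p_j|,0)$ to $p_j$, for each $j$. Then $\Phi_0(p)=\Phi_1(A(|p|)p)$ is a homeomorphism onto $V$ that is unbounded on $[0,+\infty)\times\{0\}$.

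Choose $1\geq\varepsilon_0\geq\varepsilon_1\geq\dots>0$ such that \eqref{eq:small} holds for $\Phi_0$ whenever $p$ and $q$ are within $\varepsilon_j$ of the same point of $[j,j+1]\times\{0\}$. Let $\tau:\R\to\R$ be the piecewise linear homeomorphism that fixes $0$, has slope $\varepsilon_0/8$ on the negative axis, and has slope $\varepsilon_{j+1}/8$ on $\tau^{-1}([j,j+1])$, for $j\geq0$. If $j\geq 0$, $\tau(t)\in[j,j+1]$ and $|u-t|\leq4$, then $|\tau(u)-\tau(t)|\leq\varepsilon_j/2$. Choose a positive continuous function $\eta$ on $\R$ such that $\eta(u)(t+4)\leq\varepsilon_j/2$ for all such $j$, $t$ and $u$. This is possible because $j$ and $t$ are bounded when $u$ is bounded.

Set $\Phi(u,y)=\Phi_0(\tau(u),\eta(u)y)$. Then \eqref{eq:small} holds on each $B_t$. Also, $\Phi$ is unbounded on $[0,+\infty)\times\{0\}$, and hence, by \eqref{eq:small}, on $\N\times\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:cells}]
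If $S=\R^d$, then a translation suffices. Otherwise, let $V_1,V_2,\dots$ be the components of $S$. Fix one of them, $V=V_j$, and take $\delta$ and $\Phi$ from Lemma~\ref{lem:coords}. Choose integers $n_k$ as in Lemma~\ref{lem:clock} with $|\Phi(n_k,0)|\geq j+k+1$, and let $h$ be the function given by that lemma. By \eqref{eq:small}, the compact subset $Z_{j,k}=\Phi(B_{n_k})$ of $V$ satisfies
\begin{equation}\label{eq:far}
|x|\geq j+k,\quad\text{for } x\in Z_{j,k}.
\end{equation}

Regard $T$ as a closed convex subset of $\R^2\times\{0\}\subset\R^d$. Let $P(p)$ be the point of $T$ nearest to $p$, and let $D(p)=|p-P(p)|$. Choose a continuous function $\rho:\R^d\to(0,1]$ such that \eqref{eq:small} holds whenever $|q-p|\leq\rho(p)$. Define $F:\R^d\to\R^d$ by
\[
F(p)=
\begin{cases}
p+\dfrac{\rho(p)}{D(p)}\,(P(p)-p), &\text{for } D(p)\geq\rho(p),\\[3mm]
\dfrac{D(p)}{\rho(p)}\,P(p)+\Bigl(1-\dfrac{D(p)}{\rho(p)}\Bigr)h(P(p)), &\text{for } D(p)\leq\rho(p).
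\end{cases}
\]
Both formulas give $P(p)$ when $D(p)=\rho(p)$, so $F$ is continuous. Also, $F=h$ on $T$.

While the first formula applies, the orbit of $p$ moves along the segment from $p$ to $P(p)$, in steps whose lengths are bounded below. So the second formula eventually applies, and then the orbit enters $T$, by convexity. By Lemma~\ref{lem:clock}(ii), and because the second coordinate tends to $+\infty$, we have $F^m(p)\in B_{n_{k(m)}}$ for all large $m$, where $k(m)\to\infty$. It follows from \eqref{eq:far} that $\Phi(F^m(p))\to\infty$.

We claim that \eqref{eq:small} holds with $q=F(p)$, provided that $p\notin\bigcup_kB_{n_k}$. If $D(p)\geq\rho(p)$, then this follows from the choice of $\rho$. Otherwise $p$ is within distance $1$ of $P(p)=(t,s)\in T$. Then $|t-n_k|\geq3$ for each $k$, since $p\notin B_{n_k}$. By Lemma~\ref{lem:clock}(i), the points $p$, $P(p)$ and $h(P(p))$ all lie in the convex set $B_t$. So $F(p)\in B_t$, and the claim follows.

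Now define $f=\Phi\circ F\circ\Phi^{-1}$ on $V$. Do the same on every component of $S$, and let $f(x)=x$, for $x\notin S$. Then $I(f)=S$, and $f$ is continuous on $S$. Suppose that $x_0\notin S$. By \eqref{eq:far}, the union of all the sets $Z_{j,k}$ is closed, so it misses a neighbourhood of $x_0$. If $x$ lies in this neighbourhood and in $V_j$, then the claim gives
\[
|f(x)-x|\leq\dist(x,\partial V_j)\leq|x-x_0|.
\]
Hence $f$ is continuous at $x_0$.
\end{proof}

\section{Accessibility}\label{sec:access}

We begin with a topological consequence of inaccessibility.

\begin{lemma}\label{lem:konig}
Suppose that infinity is not accessible from an open set $V\subset\R^d$, and that $W\subset V$ is closed in $\R^d$. Then for each $R>0$ there exists $R'>R$ such that no connected subset of $W$ meets both $\{|x|\leq R\}$ and $\{|x|\geq R'\}$.
\end{lemma}

\begin{proof}
Cover $W$ by open balls in $V$ of radius at most $1$, in such a way that each bounded set meets only finitely many of them. Form a locally finite graph by joining two balls when they intersect. If this graph had an infinite component, then by K\"onig's lemma it would contain an infinite path of distinct balls. Joining their centres and erasing loops would give an injective polygonal curve in $V$ tending to infinity. So all components of the graph are finite. Only finitely many of them include a ball that meets $\{|x|\leq R\}$. The union of the balls in these components is bounded, and it contains every connected subset of $W$ that meets $\{|x|\leq R\}$.
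\end{proof}

As in \cite[Example 4.7]{SS}, the next proof concerns paths whose images are repeatedly dragged back to a bounded set. We use Baire's theorem to dispense with any knowledge of the geometry.

\begin{lemma}\label{lem:access}
Suppose that $f:\R^d\to\R^d$ is continuous, and that $I(f)$ is non-empty, open, and contained in an open set $V$. If $f$ is bounded on $\partial V$, then infinity is accessible from $V$.
\end{lemma}

\begin{proof}
Suppose that infinity is not accessible from $V$. Then $I(f)\neq\R^d$, so there is a line segment $\alpha:[0,1]\to\R^d$ with $\alpha(0)\notin I(f)$ and $\alpha((0,1])\subset I(f)$. Write $r_n(t)=|f^n(\alpha(t))|$. Choose $R$ such that $|f|<R$ on $\partial V$, and $r_n(0)<R$ for infinitely many $n$. The closed set
\[
W=\{x\in\overline V : |f(x)|\geq R\}
\]
lies in $V$. Let $R'$ be given by Lemma~\ref{lem:konig}.

Let $J$ be the set of points of $(0,1]$ that are limits of sequences $(t_j)$ with $r_{n_j}(t_j)\leq R$, for some $n_j\to\infty$. This set is closed in $(0,1]$. We claim that, for a compact interval $L\subset(0,1]$ and $m\in\N$,
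\begin{equation}\label{eq:anchor}
\text{if }\ \min_L r_m\leq R\ \text{ and }\ \max_L r_n\geq R'\ \text{ for all } n\geq m,\ \text{ then }\ L\cap J\neq\emptyset.
\end{equation}
Indeed, if $n\geq m$ and $\min_Lr_n\leq R$, then the connected subset $f^n(\alpha(L))$ of $V$ cannot lie in $W$, and so $\min_Lr_{n+1}<R$. Thus $\min_Lr_n\leq R$ for all $n\geq m$, and \eqref{eq:anchor} follows by compactness.

Choose $m$ such that $r_m(0)<R$, and $r_n(1)\geq R'$ for all $n\geq m$. Applying \eqref{eq:anchor} to $[\varepsilon,1]$, for small $\varepsilon>0$, shows that $J\neq\emptyset$. Now $J$ is locally compact, and $r_n\to+\infty$ pointwise on $J$. By Baire's theorem, there exist $N\in\N$ and an interval $O$, open in $(0,1]$ and meeting $J$, such that
\[
r_n(t)\geq R'+1,\quad\text{for } t\in J\cap O \text{ and } n\geq N.
\]
Since $O$ meets $J$, there exist $b\in O$ and $m\geq N$ with $r_m(b)\leq R$. In particular, $b\notin J$. Move from $b$ towards a point of $J\cap O$, and let $a$ be the first point of $J$ that is reached.

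Choose $M\geq m$ such that $r_n(b)\geq R'$, for $n\geq M$. Then choose $c$ strictly between $a$ and $b$, so close to $a$ that $r_n(c)\geq R'$, for $m\leq n\leq M$. The closed interval with end points $b$ and $c$ satisfies the hypotheses of \eqref{eq:anchor}, but it does not meet $J$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:access}]
If infinity is accessible from $S$, then the proof of \cite[Theorem 1.2]{SS} provides a continuous function $f$ with $I(f)=S$ that is constant on $\R^d\setminus S$. The converse is Lemma~\ref{lem:access}, with $V=S$.
\end{proof}

\begin{remark}\label{rem:fan}
In \cite[Example 4.4]{SS}, a union $S$ of disjoint bounded sectors $A_n$ is presented as the escaping set of a function that vanishes outside $S$. By Theorem~\ref{theo:access}, that function cannot be continuous, and this can be seen directly. In the notation used there, for large $n$ the point of modulus $1$ on the bisector of $A_n$ has an image of modulus $\rho_{n+1}/(\varepsilon\rho_n)\geq1/\varepsilon$. These points converge to a point outside $S$, whose image is $0$. The objection concerns only the function; it does not show that $S$ fails to be an $I_2$-set.
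\end{remark}

\section{Multiply connected domains}\label{sec:counter}

Our example is a snake with a rigid wall and rigid holes. Lemma~\ref{lem:access} will force any function with this escaping set to fix the wall, and a degree argument will then force it to fix the holes. This turns out to be impossible near a hole that is not isolated.

\subsection*{The construction}
A \emph{Cook continuum} is a non-degenerate continuum $M$ such that every continuous map from a subcontinuum of $M$ into $M$ is either constant or the inclusion. The first was constructed by Cook \cite{Co}. We need the theorem of Ma\'ckowiak that there is an arc-like Cook continuum $M$ in the plane; see \cite[Corollary 6.2]{Ma} and the discussion following it, and also \cite[Section 1.2]{SYZ}. Its subcontinua are arc-like, so they have empty interior and do not separate the plane. The idea of chaining together disjoint pieces of $M$ to restrict the possible dynamics on a space is due to Snoha, Ye and Zhang \cite{SYZ}, and like them we call the pieces \emph{bricks}.

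Choose infinitely many pairwise disjoint non-degenerate subcontinua of $M$. In each of them, mark two points at maximal distance. By passing to a subcontinuum, we can assume that no proper subcontinuum contains both marked points. All its other points lie strictly between the two lines through the marked points that are perpendicular to the segment joining them. Our bricks are affine copies of these continua, and each continuum is used at most once. Therefore:
\begin{enumerate}
\item[(R)] A continuous map between different bricks is constant. A continuous map from a brick to itself is constant or the identity.
\end{enumerate}

We first work in the closed half-plane $\Pi=\{(x,y):y\geq-2\}$. For $k\in\Z$, let $c_k=(k,0)$, and let $Y_k$ be a brick with marked points $c_k$ and $c_{k+1}$ whose other points lie in $(k,k+1)\times(-1,1)$. The \emph{wall} is the closed connected set $Y=\bigcup_kY_k$. Let $V$ be the component of $\R^2\setminus Y$ that contains $\{y\geq1\}$. Then $V$ is simply connected and lies in $\{y>-1\}$.

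The boundary of $V$ is the whole of $Y$. To see this, note that the part of $\partial V$ in the rectangle $[k,k+1]\times[-1,1]$ is a compact subset of $Y_k$ that meets every path in the rectangle from top to bottom. So it contains a continuum joining the vertical sides. This continuum contains $c_k$ and $c_{k+1}$, so it equals $Y_k$.

Let $E$ be a closed, totally disconnected subset of the line $\{y=2\}$ that has a non-isolated point $a$. For example, $E$ could be a convergent sequence together with its limit. Let $(a_n)_{n\in\N}$ be a dense sequence of distinct points of $E$. Inductively choose pairwise disjoint bricks $H_n$, of diameter less than $1/n$, such that $a_n\in H_n$ and $H_n\setminus\{a_n\}\subset\{y>2\}$. Define
\[
H=E\cup\bigcup_{n\in\N}H_n\quad\text{and}\quad\Omega=V\setminus H.
\]
The set $H$ is closed, and the retraction $\kappa:H\to E$ that maps each $H_n$ to $a_n$ is continuous and proper. So the components of $H$ are the fibres of $\kappa$, namely the bricks $H_n$ and single points. In particular, $H$ is nowhere dense.

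The one-point compactification $V\cup\{\ast\}$ is a sphere, and no component of its compact subset $H\cup\{\ast\}$ separates it. Hence $H\cup\{\ast\}$ does not separate it, and $\Omega$ is a domain. The space of components of $H\cup\{\ast\}$ is homeomorphic to $E\cup\{\infty\}$.

Finally, we bend $\Pi$ into a snake like that of \cite[Example 4.6]{SS}. In the complex plane, let
\[
X_t=\Bigl\{t\sin^2t+\frac vt+i\Bigl(1+\frac1t\Bigr) : -1\leq v\leq1\Bigr\},\qquad
\Sigma=\bigcup_{t\geq1}X_t,\qquad K=\{x+i:x\geq0\}.
\]
Then $\overline\Sigma=\Sigma\cup K$. Since $t\sin^2t$ takes each non-negative value for arbitrarily large $t$, we have the following property.
\begin{enumerate}
\item[(S)] If a set meets $X_t$ for all large $t$, then its closure contains $K$.
\end{enumerate}
The set $\Sigma$ is homeomorphic to a closed half-strip, and so to $\Pi$. We fix a homeomorphism from $\Pi$ to $\Sigma$, and \emph{from now on $Y$, $V$, $H$, $\Omega$, and so on, denote the images of these sets in $\Sigma$}. Closures and boundaries are taken in $\C$. By (S), for each $k$ the closures of both $\bigcup_{j\geq k}Y_j$ and $\bigcup_{j\leq k}Y_j$ contain $K$. Thus $\Omega$ is an unbounded domain, $\overline\Omega=\overline V$, and
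\[
\partial V=\overline Y=Y\cup K,\qquad\partial\Omega=Y\cup K\cup H.
\]

\subsection*{Two lemmas}
The first lemma describes the rigidity of $\Omega$. By a \emph{logarithm} of a function we always mean a continuous one.

\begin{lemma}\label{lem:rigid}
Suppose that $F:\overline\Omega\to\overline\Omega$ is continuous, $F(\Omega)\subset\Omega$, and $F(\partial\Omega)\subset\partial\Omega$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item On each brick $Y_k$, the function $F$ is constant or the identity.
\item If $F$ is not the identity on $Y$, then it is constant on each $Y_k$ with $|k|$ sufficiently large.
\item Suppose that $F$ is the identity on $Y$, and extend it to $\C$ by the identity outside $V$. Then $F$ is the identity on $H$, and, for each $n$, the function $(F(z)-a_n)/(z-a_n)$ has a logarithm on $\C\setminus\{a_n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $C$ be the union of the bricks $Y_j$, for $|j|\leq|k|$, and the arc that corresponds to the segment $\{0\}\times[0,1]$ in $\Pi$. This is a continuum in $\overline\Omega$ that meets $\Omega$. So $F(C)$ is a continuum in $\overline\Sigma$ that meets $\Sigma$. If it also met $K$, then, by considering imaginary parts, it would meet $X_t$ for all large $t$. By (S) it would be unbounded, which is impossible. So $F(Y_k)$ lies in $Y$ or in a component of $H$. In the latter case $F$ is constant on $Y_k$, by (R).

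Suppose that $F(Y_k)\subset Y$. Let $\psi_j:Y\to Y_j$ be the retraction that maps the earlier bricks to $c_j$ and the later bricks to $c_{j+1}$. These retractions separate the points of $Y$. So, if $F$ is not constant on $Y_k$, then some $\psi_j\circ F$ is not constant on $Y_k$. By (R), $j=k$ and $\psi_k\circ F$ is the identity on $Y_k$. Hence $F$ is the identity on $Y_k\setminus\{c_k,c_{k+1}\}$, and so on $Y_k$.

(ii) We can assume that $F$ is the identity on some brick $Y_l$. Observe that if $F$ is the identity on $Y_k$ but not on $Y_{k+1}$, then (i) shows inductively that $F=c_{k+1}$ on every $Y_j$ with $j>k$. The same holds in the other direction. So, on each side of $Y_l$, either $F$ is the identity on all bricks, or it is constant on the union of all sufficiently distant bricks. In the first case $F$ is the identity on $K$, and in the second it is constant on $K$. Therefore the same case occurs on both sides, and by hypothesis it is the second.

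(iii) The extension is continuous, because $\partial V=\overline Y$. Fix $n$. Let $\Sigma_m$ be the interior of $\bigcup_{1\leq t\leq m\pi}X_t$, which is a Jordan domain. The function $F$ is the identity on $\partial\Sigma_m\setminus X_{m\pi}$, and the segments $X_{m\pi}$ shrink to the fixed point $i$ as $m\to\infty$. Choose $m$ so large that $H_n\subset\Sigma_m$, and $X_{m\pi}\cup F(X_{m\pi})$ lies in a disc disjoint from $H_n$. Then $F|_{\partial\Sigma_m}$ is linearly homotopic to the identity in $\C\setminus H_n$, so the Brouwer degree satisfies
\begin{equation}\label{eq:degree}
\deg(F,\Sigma_m,b)=1,\quad\text{for } b\in H_n.
\end{equation}

The set $A=\overline{\Sigma_m}\cap F^{-1}(H_n)$ is a compact subset of $\Sigma_m\cap H$. We claim that $F$ maps some component of $A$ onto $H_n$. If not, then each component has an open and closed neighbourhood in $A$ whose image omits a point of $H_n$. So $A$ is a finite disjoint union of compact sets $A_j$ with $F(A_j)\neq H_n$. Choose disjoint open sets $O_j$ with $A_j\subset O_j\subset\Sigma_m$. Then $\deg(F,O_j,b)$ is defined for all $b\in H_n$, and it is independent of $b$, as $H_n$ is connected. Taking $b\notin F(A_j)$ shows that it is zero. Summing over $j$ contradicts \eqref{eq:degree}, and the claim follows.

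Hence $H_n\subset F(C)$ for some component $C$ of $H$. Since $H_n$ is a component of $\partial\Omega$, we have $F(C)=H_n$. By (R), $C=H_n$ and $F$ is the identity on $H_n$. This holds for all $n$, and the union of the bricks $H_n$ is dense in $H$, so $F$ is the identity on $H$.

It follows that $F^{-1}(a_n)=\{a_n\}$. So $(F(z)-a_n)/(z-a_n)$ does not vanish on $\C\setminus\{a_n\}$. By \eqref{eq:degree}, its winding number along the Jordan curve $\partial\Sigma_m$, which surrounds $a_n$, is zero. Therefore it has a logarithm.
\end{proof}

The second lemma is an exit-time argument, in the spirit of Wa\.zewski's principle. What matters is that the set $Q$ does not depend on $u$.

\begin{lemma}\label{lem:exit}
Suppose that $f:\R^d\to\R^d$ is continuous, that $U=I(f)$ is a domain, and that $N\subset\R^d$ is a compact set with $\partial N\subset U$. Then there is a compact set $Q\subset U$ with the following property. Let $u:U\to\C\setminus\{0\}$ be a continuous function such that
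\begin{enumerate}[label=\emph{(\roman*)}]
\item $(u\circ f)/u$ has a logarithm on $U$;
\item $u$ has a logarithm on an open subset of $U$ that contains $Q\cup(U\setminus N)$.
\end{enumerate}
Then $u$ has a logarithm on $U$.
\end{lemma}

\begin{proof}
By compactness, there exists $k$ such that each $x\in\partial N$ satisfies $f^j(x)\notin N$ for some $j\leq k$. Since $U$ is a domain, there is a continuum $Q_0\subset U$ that contains $\bigcup_{j=0}^kf^j(\partial N)$. Let $Q=Q_0\cup f(Q_0)$.

Let $\theta$ and $\ell$ be the logarithms in (i) and (ii). On $Q_0$, the function $\ell\circ f-\ell-\theta$ is continuous with values in $2\pi i\Z$. After adding a constant to $\theta$, we can assume that
\begin{equation}\label{eq:cocycle}
\ell\circ f-\ell=\theta\quad\text{on } Q_0.
\end{equation}
For $n\geq0$, the function
\[
L_n=\ell\circ f^n-\sum_{j=0}^{n-1}\theta\circ f^j
\]
is a logarithm of $u$ on the open subset of $U$ where it is defined. For $x\in U$, let $n(x)$ be the least $n\geq0$ such that $f^n(x)\notin N$, and let $L(x)=L_{n(x)}(x)$. Then $e^L=u$, and it remains to show that $L$ is continuous.

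Fix $x\in U$, let $n=n(x)$, and let $m\leq n$ be least such that $f^m(x)$ is not in the interior of $N$. For $x'$ near $x$ we have $m\leq n(x')\leq n$. If $m=n$, then $L=L_n$ near $x$. If $m<n$, then $f^m(x)\in\partial N$, so $n-m\leq k$, and $f^j(x)\in Q_0$ for $m\leq j\leq n$. Hence $L_m,\dots,L_n$ are all defined near $x$, and by \eqref{eq:cocycle} they agree at $x$. In either case $L$ is continuous at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:counter}]
When $d=2$ the example is $\Omega$, and in higher dimensions we rotate $\Omega$ about the real axis. To treat these cases together, let $\Sph=\{1\}$ if $d=2$, and let $\Sph$ be the unit sphere in $\R^{d-1}$ if $d\geq3$. Then $\Sph$ is compact and connected. For $A\subset\overline\Sigma$, let
\[
A^*=\{(x,y\omega)\in\R\times\R^{d-1} : x+iy\in A,\ \omega\in\Sph\}.
\]
This set is homeomorphic to $A\times\Sph$, and $\partial(A^*)=(\partial A)^*$. So $U=\Omega^*$ is an unbounded domain.

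Suppose that $U=I(f)$, where $f:\R^d\to\R^d$ is continuous. Define $\zeta:\R\times\R^{d-1}\to\C$ by $\zeta(x,y)=x+i|y|$. For each $\omega\in\Sph$, the function
\[
F_\omega(x+iy)=\zeta(f(x,y\omega)),\quad\text{for } x+iy\in\overline\Omega,
\]
satisfies the hypotheses of Lemma~\ref{lem:rigid}. For a given $k$, the two alternatives in Lemma~\ref{lem:rigid}(i) define disjoint closed subsets of $\Sph$. So the same alternative holds for all $\omega$.

Suppose first that the functions $F_\omega$ are not the identity on $Y$. By Lemma~\ref{lem:rigid}(ii), there is a finite union $Y'$ of bricks such that $F_\omega(Y)=F_\omega(Y')$, for all $\omega$. As $\zeta$ preserves moduli and $(Y')^*$ is compact, $f$ is bounded on $Y^*$, and hence on $\partial(V^*)$. By Lemma~\ref{lem:access}, there is a curve in $V^*$ that tends to infinity. Its image under $\zeta$ is a closed subset of $\C$ that lies in $\Sigma$ and meets $X_t$ for all large $t$. This contradicts (S).

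So each $F_\omega$ is the identity on $Y$, and we extend it to $\C$ as in Lemma~\ref{lem:rigid}(iii). For each $n$, the function
\[
(z,\omega)\mapsto\frac{F_\omega(z)-a_n}{z-a_n}
\]
is continuous and non-zero on $(\C\setminus\{a_n\})\times\Sph$. It has a logarithm for each fixed $\omega$, and it equals $1$ on $\{0\}\times\Sph$. Thus it induces the trivial homomorphism of fundamental groups, and so has a logarithm on the whole product. Restricting to $\Omega\times\Sph$, we see that
\begin{equation}\label{eq:log}
\frac{\zeta\circ f-a_n}{\zeta-a_n}\ \text{ has a logarithm on } U,\quad\text{for } n\in\N.
\end{equation}

Recall that $a$ is a non-isolated point of $E$. Let $E_0$ be a compact open neighbourhood of $a$ in $E$. Then $\kappa^{-1}(E_0)$ is compact and open in $H$, so it has a compact neighbourhood $N\subset V$ with $\partial N\subset\Omega$. Apply Lemma~\ref{lem:exit} to $N^*$ to obtain a compact set $Q\subset U$. Choose a closed disc $\Delta\subset N$, centred at $a$ and disjoint from $\zeta(Q)$. It contains two distinct points $a_m$ and $a_n$. Let
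\[
u=\frac{\zeta-a_m}{\zeta-a_n}\quad\text{on } U.
\]
By \eqref{eq:log}, $(u\circ f)/u$ has a logarithm on $U$. Also, $u$ has a logarithm on $U\setminus\zeta^{-1}(\Delta)$, and this open set contains $Q\cup(U\setminus N^*)$. Hence $u$ has a logarithm on $U$, and so $(z-a_m)/(z-a_n)$ has a logarithm on $\Omega$.

This is impossible. The points $a_m$ and $a_n$ lie in different components of the complement of $\Omega$ in the Riemann sphere, so some closed curve in $\Omega$ has different winding numbers about them. Therefore $U$ is not an $I_d$-set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:types}]
By the classification of non-compact surfaces \cite{Ri}, two domains in the sphere are homeomorphic if their spaces of complementary components are homeomorphic. For an infinitely connected domain this space, $\mathcal E$ say, is infinite, compact, metrisable and totally disconnected. So it has a non-isolated point $a$. Choose another point $e\in\mathcal E$. Then $\mathcal E\setminus\{e\}$ is a finite or countable disjoint union of compact open sets, each of which embeds in the Cantor set. So it is homeomorphic to a closed, totally disconnected subset $E$ of a line, and $E\cup\{\infty\}$ is homeomorphic to $\mathcal E$. The unbounded domain $\Omega$ constructed from $E$ is therefore homeomorphic to the given domain. By the preceding proof, it is not an $I_2$-set.
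\end{proof}

\begin{thebibliography}{9}

\bibitem{BR}
{\sc Bergweiler, W., and Rempe, L.}
The escaping set in transcendental dynamics.
arXiv:2507.11370 (2025).

\bibitem{Co}
{\sc Cook, H.}
Continua which admit only the identity mapping onto non-degenerate subcontinua.
{\em Fund. Math. 60} (1967), 241--249.

\bibitem{Er}
{\sc Eremenko, A.~E.}
On the iteration of entire functions.
In {\em Dynamical Systems and Ergodic Theory}, Banach Center Publ. 23. PWN, Warsaw, 1989, pp.~339--345.

\bibitem{Ma}
{\sc Ma\'ckowiak, T.}
Singular arc-like continua.
{\em Dissertationes Math. 257} (1986).

\bibitem{Ri}
{\sc Richards, I.}
On the classification of noncompact surfaces.
{\em Trans. Amer. Math. Soc. 106} (1963), 259--269.

\bibitem{SS}
{\sc Short, I., and Sixsmith, D.~J.}
Escaping sets of continuous functions.
arXiv:1601.04010 (2016). Our references are to this version.

\bibitem{SYZ}
{\sc Snoha, L., Ye, X., and Zhang, R.}
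Topology and topological sequence entropy.
arXiv:1810.00497 (2018).

\end{thebibliography}

\end{document}
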